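\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\sg}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\load}{\mathsf{load}}
\newcommand{\iopt}{O^*}
\newcommand{\minlb}{\textsf{MinNormLB}}
\newcommand{\poly}{\operatorname{poly}}

\title{Minimum-Norm Load Balancing by Matching and Reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakrabarty and Swamy (ESA 2019) gave a $(4+\ve)$-approximation algorithm for assigning $n$
jobs to $m$ unrelated machines so as to minimize a monotone, symmetric norm of the machine
loads. They solve a convex program by a version of the ellipsoid method that tolerates
approximate subgradients, and then apply the Shmoys--Tardos rounding theorem.

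We give a short, self-contained proof of their theorem that solves no convex or linear
program. Our algorithm repeats one step $O(n^3\log m)$ times: it rounds a fractional
assignment by a bipartite matching, takes a subgradient at the resulting load vector, and
reweights the fractional assignment. The only outside facts we use are Hall's theorem and
the existence of a polynomial-time matching algorithm. The approximation factor is $4$, with
no $\ve$, and it is $4/(1-\w)$ if the subgradients are $\w$-approximate. The same proof
handles several norms at once.
\end{abstract}

\section{Introduction}\label{intro}
An instance of {\em minimum-norm load balancing} (\minlb) consists of a set $J$ of $n$ jobs,
a set $[m]=\{1,\ldots,m\}$ of machines, rational processing times $p_{ij}\ge0$, and a norm
$f$ on $\R^m$. The norm is {\em monotone}, so $f(u)\le f(v)$ whenever $0\le u\le v$, and
{\em symmetric}, so reordering the coordinates of a vector leaves its norm unchanged. An
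assignment $\sg:J\to[m]$ has the load vector $\load_\sg$ given by
$\load_\sg(i)=\sum_{j:\sg(j)=i}p_{ij}$. We want to minimize $f(\load_\sg)$, and we write
$\iopt$ for the minimum.

Chakrabarty and Swamy introduced the problem in~\cite{CS19a}. The main theorem of their
second paper~\cite[Theorem 1.1]{CS19b} is a $4(1+5\w)(1+\ve)$-approximation in time
$\poly(\text{input size},\log(1/\ve))$, given $\w$-approximate value and subgradient oracles
for $f$. Here $\w=0$ means that the oracles are exact, and their analysis assumes
$\w\le\frac1{10}$ \cite[Theorem 4.5]{CS19b}. We give an elementary proof of the following
statement. The oracle is the one used in~\cite{CS19b}, and is defined in
Section~\ref{reweight}.

\begin{theorem}\label{main}
Let $0\le\w<1$. Given an $\w$-subgradient oracle for $f$, a deterministic polynomial-time
algorithm finds an assignment $\sg$ with $f(\load_\sg)\le\frac{4}{1-\w}\,\iopt$. It calls the
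oracle $O(n^3\log m)$ times.
\end{theorem}

Since $\frac1{1-\w}\le1+5\w$ for all $\w\le\frac45$, this implies the theorem
of~\cite{CS19b} for both exact and approximate oracles. The loss of $1+\ve$ disappears, and
the number of oracle calls does not depend on the processing times.

\paragraph{Motivation and perspective.}
For the $\ell_\infty$ norm, \minlb\ is makespan minimization, which has a classical
$2$-approximation~\cite{LST90,ST93}. For general $f$, the first guarantee was
$38+\ve$~\cite{CS19a}. After~\cite{CS19b}, Ibrahimpur and Swamy~\cite{IS21} reached $2+\ve$
by a more elaborate LP-rounding algorithm. We do not improve on that factor. Our aim is a
proof of the factor $4$ that can be read in full without other references.

The simplest earlier proof that we know is the one in~\cite{CS19b}. Its relaxation and its
rounding step are short, but it calls on two substantial results: the rounding theorem of
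Shmoys and Tardos~\cite{ST93}, and the ellipsoid method with approximate subgradients of
Shmoys and Swamy~\cite{SS06}. Applying the second requires inner and outer balls for the
feasible region, Lipschitz bounds for the norm and for the objective, a computable lower
bound on $\iopt$, and an approximate oracle for a maximum of exponentially many convex
functions. We replace all of this optimization machinery by a one-paragraph potential
argument, and we prove the rounding bound that we need directly from Hall's theorem.

\paragraph{Our techniques.}
We do not try to find an optimal fractional assignment. We round whichever fractional
assignment $x$ we currently hold, and query the oracle at the load vector of the result. The
answer defines a linear cost function. If the rounded assignment is poor, then $x$ costs more
than an optimal assignment $\sg^*$ under this function. Moving weight away from costly
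machine--job pairs then increases $\prod_j x_{\sg^*(j)j}$, the probability of obtaining
$\sg^*$ when every job draws its machine independently from $x$. This probability starts at
$m^{-n}$ and cannot exceed $1$, so the rounded assignment cannot be poor for long.

Such an update usually has two drawbacks. Its running time is polynomial in $1/\ve$ rather
than in $\log(1/\ve)$, and it depends on the magnitude of the costs. Two observations about
the rounding remove both. First, Hall's condition still holds when each job is covered only
to an extent greater than $1-\frac1n$. So the rounding loses $2(2-\frac1n)$ rather than $4$,
and this slack absorbs the error of the update. Second, our rounding uses only the
{\em order} of the processing times, so its guarantee remains true when costs are capped.
This keeps every cost in $[0,2]$ without any estimate of $\iopt$.

\paragraph{Other related work.}
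Most of our ingredients have earlier sources. The idea of bounding the sizes of $m$
individual jobs by $\iopt$, alongside the machine loads, is the central idea
of~\cite{CS19b}, and Theorem~\ref{valid} is a linear form of their Theorem~2.2. As in their
paper, the rounding combines the filtering of Lin and Vitter~\cite{LV92} with the slots of
Shmoys and Tardos~\cite{ST93}. For makespan, Correa, Skutella and Verschae~\cite{CSV12}
showed that the factor $4$ is tight against the corresponding relaxation.

Deriving a violated inequality from an unsuccessful rounding is the round-or-cut method of
Carr et al.~\cite{CFLP00}, and Arora and Kale~\cite{AK16} pair this method with
multiplicative updates. Our potential argument is the standard analysis of such
updates~\cite{LW94,AHK12}. They have been used to solve fractional load-balancing problems,
for example in~\cite{PST95,ABL23,Li23}. Subgradients taken at the current integral solution
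also guide the clustering algorithm of Abbasi et al.~\cite{A+23}. Our contribution is to
combine these ideas with the two observations above, so that no relaxation has to be solved.

\section{A lower bound on the optimum}\label{lower}
Fix an optimal assignment $\sg^*$. Call $d\in\R^m_+$ a {\em price vector} if
$d\cdot v\le f(v)$ for all $v\in\R^m_+$. We may charge each job of $\sg^*$ at the price of
its own machine, or charge some of the jobs at the prices of distinct, arbitrary machines.
Either way the total is at most $\iopt$.

\begin{theorem}\label{valid}
Let $d$ be a price vector, let $S\subseteq J$, and let $\sg:J\to[m]$ be injective on $S$.
Then
\[
\sum_{j\in J}d_{\sg^*(j)}\,p_{\sg^*(j)j}\le\iopt
\qquad\text{and}\qquad
\sum_{j\in S}d_{\sg(j)}\,p_{\sg^*(j)j}\le\iopt .
\]
\end{theorem}

\begin{proof}
The first sum is $d\cdot\load_{\sg^*}\le\iopt$. For the second, consider each machine
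$i\in\sg^*(S)$. Among the jobs $j\in S$ with $\sg^*(j)=i$, pick one that maximizes
$d_{\sg(j)}$, and set $\pi(i)=\sg(j)$. Different machines pick different jobs, so $\pi$ is
injective and extends to a permutation of $[m]$. The second sum is at most
$\sum_i d_{\pi(i)}\load_{\sg^*}(i)$. This equals $d\cdot v$ for a reordering $v$ of
$\load_{\sg^*}$, and $d\cdot v\le f(v)=\iopt$.
\end{proof}

\section{The rounding algorithm}\label{rounding}
A {\em fractional assignment} is a matrix $x\in\R_+^{[m]\times J}$ with $\sum_ix_{ij}=1$ for
every job $j$. From now on, let $c=2-\frac1n$. We use Hall's theorem~\cite{Hall35}: a
bipartite graph with $J$ as one side has a matching covering $J$ if every $A\subseteq J$ has
at least $|A|$ neighbors. Such a matching can be found in polynomial time~\cite{HK73}.

\begin{theorem}\label{rnd}
Given a fractional assignment $x$, we can compute in polynomial time an assignment $\sg$ and
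a set $S\subseteq J$ on which $\sg$ is injective, such that for all nondecreasing functions
$\phi_1,\ldots,\phi_m:\R_+\to\R_+$,
\begin{equation}\label{eq:rnd}
\sum_{j\in J}\phi_{\sg(j)}(p_{\sg(j)j})\ \le\
c\sum_{j\in J}\sum_{i}x_{ij}\,\phi_i(p_{ij})\ +\
c\sum_{j\in S}\sum_{i}x_{ij}\,\phi_{\sg(j)}(p_{ij}).
\end{equation}
\end{theorem}

\begin{proof}
Give each machine $i$ its own copy of $[0,2n]$, divided into the {\em slots} $[k-1,k]$ for
$k\in[2n]$. Starting from $0$, lay out consecutive intervals $I_{ij}$ of length $cx_{ij}$,
one for each job, in nonincreasing order of $p_{ij}$. Call $I_{ij}$ {\em eligible} if
\begin{equation}\label{eq:elig}
\sum_{h\in[m]:\ p_{hj}\ge p_{ij}}c\,x_{hj}\ \ge\ 1 .
\end{equation}
Join each job to every slot that one of its eligible intervals overlaps in positive length.

We check Hall's condition. The ineligible intervals of a job $j$ have total length less than
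$1$: if there are any, take the one with the smallest $p_{ij}$, and note that its sum
in~\eqref{eq:elig} counts them all. So the eligible intervals of $j$ have total length
greater than $c-1=1-\frac1n$. For a nonempty $A\subseteq J$, the eligible intervals of the
jobs in $A$ have disjoint interiors and total length greater than
$|A|(1-\frac1n)\ge|A|-1$. Slots have length $1$, so $A$ has at least $|A|$ neighbors.

Match the jobs to distinct slots. Let $\sg(j)$ be the machine that owns the slot of $j$, and
let $S$ be the set of jobs matched to a first slot $[0,1]$. Then $\sg$ is injective on $S$.
Now consider a job $j$, and let $i=\sg(j)$.

If $j\in S$, then~\eqref{eq:elig} gives $\phi_i(p_{ij})\le c\sum_hx_{hj}\,\phi_i(p_{hj})$.
Summing over $S$ yields the last term of~\eqref{eq:rnd}.

If $j\notin S$, its slot is $[k-1,k]$ for some $k\ge2$. The preceding slot is then entirely
covered by intervals $I_{ij'}$ with $p_{ij'}\ge p_{ij}$. Writing $|\cdot|$ for length, we get
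\[
\phi_i(p_{ij})\ \le\ \sum_{j'\in J}\bigl|I_{ij'}\cap[k-2,k-1]\bigr|\cdot\phi_i(p_{ij'}).
\]
Different jobs have different preceding slots, and $|I_{ij'}|=cx_{ij'}$. So summing over
$J\setminus S$ yields at most the first term on the right of~\eqref{eq:rnd}.
\end{proof}

The pair $(\sg,S)$ does not depend on the functions $\phi_i$. We are therefore free to choose
them after showing $\load_\sg$ to the oracle.

\section{Reweighting the fractional assignment}\label{reweight}
Following~\cite{CS19b}, a vector $\hat d$ is an {\em $\w$-subgradient} of $f$ at $u$ if
\begin{equation}\label{eq:sub}
f(v)-f(u)\ \ge\ \hat d\cdot(v-u)-\w f(u)\qquad\text{for all }v\in\R^m .
\end{equation}
An {\em $\w$-subgradient oracle} returns such a vector for any given $u$. As usual, we take
its answers to be rational vectors of polynomial encoding length. (For an oracle with real
answers, measure time in arithmetic operations and comparisons.)

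\begin{claim}\label{price}
Let $\hat d$ be an $\w$-subgradient of $f$ at $u\ge0$, and let $d_i=\max\{\hat d_i,0\}$.
Then $d$ is a price vector, and $d\cdot u\ge(1-\w)f(u)$.
\end{claim}

\begin{proof}
Setting $v=0$ in~\eqref{eq:sub} gives $d\cdot u\ge\hat d\cdot u\ge(1-\w)f(u)$. Replacing $v$
by $\lambda v$ and letting $\lambda\to\infty$ gives $\hat d\cdot v\le f(v)$ for all $v$.
Given $v\ge0$, obtain $v'$ from $v$ by zeroing the coordinates where $\hat d$ is negative.
Then $d\cdot v=\hat d\cdot v'\le f(v')\le f(v)$.
\end{proof}

\paragraph{The algorithm.}
Let $\eta=\frac1{3n}$ and $N=18n^3\lceil\log_2(m+1)\rceil$. Start with weights $w_{ij}=1$,
and perform the following round $N$ times.
\begin{enumerate}
\item Set $x_{ij}=w_{ij}/\sum_hw_{hj}$, and round $x$ to $(\sg,S)$ by Theorem~\ref{rnd}.
\item Obtain $d$ from Claim~\ref{price} with $u=\load_\sg$, and let $F=d\cdot\load_\sg$.
If $F=0$, stop and return $\sg$.
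\item Let $\phi_i(t)=\min\{d_it/F,\,1\}$. Multiply each $w_{ij}$ by $1-\eta a_{ij}$, where
\[
a_{ij}=\begin{cases}
\phi_i(p_{ij})+\phi_{\sg(j)}(p_{ij})&\text{if }j\in S,\\
\phi_i(p_{ij})&\text{if }j\notin S.
\end{cases}
\]
\end{enumerate}
Return the assignment from a round with the smallest $F$. Since $0\le\eta a_{ij}\le\frac23$,
the weights stay positive.

\begin{theorem}\label{conv}
In some round, $F\le4\iopt$.
\end{theorem}

\begin{proof}
Suppose that $F>4\iopt$ in every round, so that all $N$ rounds are completed. Fix a round,
and let $A_j=\sum_ia_{ij}x_{ij}$. The nonnegative numbers $d_{\sg(j)}p_{\sg(j)j}/F$ sum to
$1$, so the cap affects none of them, and the left side of~\eqref{eq:rnd} equals $1$. The
right side is $c\sum_jA_j$. Combining this with Theorem~\ref{valid} and
$\phi_i(t)\le d_it/F$, we have
\[
\sum_jA_j\ \ge\ \frac1c
\qquad\text{and}\qquad
\sum_ja_{\sg^*(j)j}\ \le\ \frac{2\iopt}{F}\ <\ \frac12 .
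\]
The update multiplies $x_{ij}$ by $(1-\eta a_{ij})/(1-\eta A_j)$. Recall that
$\prod_j(1-t_j)\ge1-\sum_jt_j$ for $t_j\in[0,1]$, and that $1/(1-t)\ge1+t$ for $t\in[0,1)$.
Hence $\Phi=\prod_jx_{\sg^*(j)j}$ is multiplied by
\[
\prod_j\frac{1-\eta a_{\sg^*(j)j}}{1-\eta A_j}
\ \ge\ \Bigl(1-\frac\eta2\Bigr)\Bigl(1+\frac\eta c\Bigr)
\ =\ 1+\frac{\eta\,(2-c-\eta)}{2c}
\ =\ 1+\frac1{9cn^2}
\ \ge\ 1+\frac1{18n^2}.
\]
So $\Phi$ at least doubles every $18n^2$ rounds. It starts at $m^{-n}$, and after $N$ rounds
it is at least $m^{-n}(m+1)^n>1$. This is impossible, since every $x_{ij}$ is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Claim~\ref{price} and Theorem~\ref{conv}, the returned assignment satisfies
$(1-\w)f(\load_\sg)\le F\le4\iopt$. Each of the $N$ rounds takes one matching computation,
one oracle call, and polynomially many arithmetic operations and comparisons. The numbers
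also stay short. The oracle is queried only at load vectors of assignments, so $d$, $F$ and
the $a_{ij}$ have encoding length bounded by a fixed polynomial in the input size, and each
weight is a product of at most $N$ factors $1-\eta a_{ij}$.
\end{proof}

\section{Extension: multi-norm load balancing}\label{extn}
Suppose that we have monotone, symmetric norms $f_1,\ldots,f_K$ with budgets
$T_1,\ldots,T_K>0$, and want an assignment with $f_r(\load_\sg)\le T_r$ for every $r$.
Theorem~5.1 of~\cite{CS19b} meets the budgets within a factor of $4(1+7\w)(1+\ve)$. We
recover it by the known device of merging the norms into one (see, e.g.,~\cite{AIS26}).

\begin{theorem}\label{multi}
Let $0\le\w<1$. Given an $\w$-subgradient oracle for each $f_r$, in polynomial time we can
either conclude that no assignment meets all the budgets, or find $\sg$ with
$f_r(\load_\sg)\le\frac4{1-\w}T_r$ for every $r$.
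\end{theorem}

\begin{proof}
The function $f=\max_rf_r/T_r$ is a monotone, symmetric norm. Given $u\ge0$, let $d^r$ be
the vector that Claim~\ref{price} provides for $f_r$. Among the vectors $d^r/T_r$, let $d$
be one that maximizes $d\cdot u$. Then $d$ is a price vector for $f$, and
$d\cdot u\ge(1-\w)f(u)$. Our analysis uses nothing else about $d$, so we can run the
algorithm on $f$. If the smallest $F$ exceeds $4$, then $\iopt>1$ by Theorem~\ref{conv}, and
the budgets cannot be met. Otherwise the returned assignment has
$f(\load_\sg)\le4/(1-\w)$.
\end{proof}

\end{document}
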